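\documentclass[a4paper,reqno,11pt]{amsart}

\usepackage{amsmath,amsfonts,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Om}{\Omega}
\newcommand{\Gm}{\Gamma}
\newcommand{\pa}{\partial}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\da}{\delta_a}
\newcommand{\ea}{\varepsilon_a}
\newcommand{\Ba}{\mathcal B_a}
\newcommand{\dd}{\,\mathrm d}

\begin{document}

\title[Mass concentration in a ring-shaped potential]
{A short proof of the location of mass concentration for attractive Bose-Einstein condensates with a ring-shaped potential}
\author{Claude}
\date{Autonomous unpublished manuscript}


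\begin{abstract}
We consider ground states of the attractive Gross-Pitaevskii functional with potential $V(x)=(|x|-1)^2$ in a bounded planar domain $\Omega$ that meets the unit circle $\Gamma$. Yu, Tang and Zhang recently proved that, in the limit of critical interaction, these states concentrate at a point of $\Gamma\cap\Omega$ farthest from $\partial\Omega$. We give a short, self-contained proof of their theorem, including the blow-up profile and the energy asymptotics. Rotation invariance and the attractive sign of the interaction make the mean-field operator of a ground state nonnegative on a disc of the optimal radius. One application of the Cauchy-Schwarz inequality then shows that this disc lies in the domain. No whole space minimizers, nondegeneracy or Lyapunov-Schmidt reduction are needed.
\end{abstract}

\maketitle

\section{Introduction and main results}

A trapped Bose-Einstein condensate is described at the mean-field level by a minimizer of the Gross-Pitaevskii (GP) energy. When the atoms attract one another, only a limited number of them can be held in the condensate before it collapses, see \cite{Dalfovo}. In two dimensions the energy is
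\begin{equation}\label{eq:GP}
E_a^\infty(u):=\int_{\R^2}\bigl(|\nabla u|^2+Vu^2\bigr)\dd x-\frac a2\int_{\R^2}u^4\dd x,
\end{equation}
where $V$ is the trap, $a\ge0$ measures the attraction, and $u$ has unit $L^2$-norm. Collapse occurs at $a^*:=\|Q\|_{L^2(\R^2)}^2$, where $Q\in H^1(\R^2)$ is the positive radial solution of
\begin{equation}\label{eq:Q}
-\Delta Q+Q=Q^3\ \text{ in }\R^2.
\end{equation}
For traps with finitely many minima, Guo and Seiringer \cite{GS} showed that the minimizers blow up at a flattest minimum as $a\nearrow a^*$, with profile $Q$. Guo, Zeng and Zhou \cite{GZZ} treated ring-shaped traps. Guo, Wang, Zeng and Zhou \cite{GWZZ} treated wells with flat bottoms, for which the blow-up point is the center of a largest inscribed disc.

Problems with a Dirichlet boundary were studied by Guo, Luo and Zhang \cite{GLZ} for the Hartree energy, and in \cite{LZ,DGX} for the GP energy in bounded and exterior domains. The present paper concerns the work of Yu, Tang and Zhang \cite{YTZ} on the potential
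\[
V(x)=(|x|-1)^2,
\]
which we fix from now on, in a bounded domain $\Om$ meeting the circle $\Gm:=\{|x|=1\}$. Here the points of $\Gm\cap\Om$ are distinguished only by an exponentially small effect of the boundary, and it is proved in \cite{YTZ} that those farthest from $\pa\Om$ are selected. Our purpose is to give a much shorter proof of this result.

Let $E_a^\Om$ be the restriction of \eqref{eq:GP} to $H_0^1(\Om)$, and put
\[
e_\Om(a):=\inf\bigl\{E_a^\Om(u):u\in H_0^1(\Om),\ \|u\|_{L^2(\Om)}=1\bigr\}.
\]
In the notation of \cite{YTZ}, let $d_\Om(x):=\dist(x,\pa\Om)$,
\[
D_\Om:=\max_{\Gm\cap\overline\Om}d_\Om>0,\qquad
\mathcal M_\Om:=\{x\in\Gm\cap\overline\Om:d_\Om(x)=D_\Om\}\subset\Om,
\]
and
\[
\lambda_0^4:=\frac12\int_{\R^2}|x|^2Q^2\dd x,\qquad
\da:=\frac{(a^*-a)^{1/4}}{\lambda_0}.
\]
The following two statements are Theorems 1.1 and 1.2 of \cite{YTZ}. We prove both in full.

\begin{theorem}\label{thm:profile}
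Let $\Om\subset\R^2$ be a bounded domain of class $C^2$ with $\Gm\cap\Om\ne\emptyset$.
\begin{enumerate}
\item[$(i)$] The infimum $e_\Om(a)$ is attained by a nonnegative function if $0\le a<a^*$, and it is not attained if $a\ge a^*$.
\item[$(ii)$] For $a<a^*$, let $u_a$ be any nonnegative minimizer and $x_a$ any maximum point of $u_a$. Every sequence $a_k\nearrow a^*$ has a subsequence along which $x_{a_k}$ is the only maximum point of $u_{a_k}$, $x_{a_k}\to x_0\in\Gm$,
\[
\delta_{a_k}u_{a_k}(x_{a_k}+\delta_{a_k}\,\cdot)\to\frac{Q}{\sqrt{a^*}}\ \text{ in }H^1(\R^2),\qquad
\frac{|x_{a_k}|-1}{\delta_{a_k}}\to0,
\]
and
\[
e_\Om(a_k)=\Bigl(\frac{2\lambda_0^2}{a^*}+o(1)\Bigr)(a^*-a_k)^{1/2}.
\]
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:main}
With the hypotheses and notation of Theorem {\rm\ref{thm:profile}},
\[
d_\Om(x_a)\to D_\Om\quad\text{and}\quad\dist(x_a,\mathcal M_\Om)\to0\qquad\text{as }a\nearrow a^*.
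\]
In particular, every concentration point $x_0$ belongs to $\mathcal M_\Om$.
\end{theorem}

\begin{remark}\rm
The proof of Theorem \ref{thm:main} in \cite{YTZ} estimates, from both sides, the difference between $e_\Om(a)$ and the minimal energy in $\R^2$. It uses the uniqueness up to rotations of the whole space minimizers and a quadratic-growth estimate near them. The latter rests on the nondegeneracy of $Q$ and a Lyapunov-Schmidt reduction. We neither use nor recover these intermediate estimates.

We work instead with the linear operator $L_a=-\Delta+V-\mu_a-au_a^2$, where $\mu_a$ is the Lagrange multiplier of $u_a$. Since the disc $B_{D_\Om}(x_0)$ can be rotated into $\Om$, the minimality of $u_a$ forces the quadratic form of $L_a$ to be nonnegative on this disc. We apply the Cauchy-Schwarz inequality for this form to cut-offs of $u_a$ and of an exponential centered at a point $z\notin\overline\Om$. The outcome is $|z-x_0|\ge D_\Om$, which is the theorem.
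\end{remark}

\begin{remark}\rm
Selection by the distance to the boundary goes back to Ni and Wei \cite{NW}, and del Pino and Felmer \cite{dPF} showed that the Ni-Wei theorem requires neither uniqueness nor nondegeneracy. The idea of rotating a cut-off state to a point of $\mathcal M_\Om$ is taken from the upper bound in \cite{YTZ}, where it is applied to a whole space minimizer. The energy identity \eqref{eq:identity} is standard; see the proof of \cite[Theorem 1]{CCM} for the repulsive case. Formula \eqref{eq:uu} is the usual localization identity, see \cite[Chapter 3]{CFKS}. The blow-up analysis follows the scheme of \cite{GS,GZZ,GWZZ}, and Lemmas \ref{lem:scale} and \ref{lem:decay} use the same arguments as \cite[Section 2]{YTZ}. Our contribution is the argument of Section \ref{sec:form}.
\end{remark}

If $\Om=B_2((b,0))$ with $0<b\le1$, then $d_\Om(x)=2-|x-(b,0)|$ on $\overline\Om$, so $\mathcal M_\Om=\{(1,0)\}$. This gives the following consequence, which covers the examples $b=1/2$ and $b=1$ of \cite{YTZ}.

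\begin{corollary}
If $\Om=B_2((b,0))$ with $0<b\le1$, then $x_a\to(1,0)$ as $a\nearrow a^*$.
\end{corollary}

Section \ref{sec:blowup} contains the blow-up analysis. In Section \ref{sec:form} we prove the nonnegativity of $L_a$ and deduce the distance estimate. The two theorems are concluded in Section \ref{sec:proof}.

\section{Blow-up analysis}\label{sec:blowup}

Functions in $H_0^1$ of an open set are extended by zero, $\|\cdot\|_p$ is the norm of $L^p(\R^2)$, and $c,C$ are positive constants independent of $a$. Besides standard linear elliptic theory \cite{GT}, we use two classical results.

First, $Q$ is smooth and strictly decreasing in $|x|$, both $Q$ and $\nabla Q$ decay exponentially, and every nonzero nonnegative $H^1$ solution of \eqref{eq:Q} is a translate of $Q$ \cite{GNN,Kwong}. Second, the sharp Gagliardo-Nirenberg inequality
\begin{equation}\label{eq:GN}
a^*\|v\|_4^4\le2\|\nabla v\|_2^2\|v\|_2^2,\qquad v\in H^1(\R^2),
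\end{equation}
holds, and $q:=Q/\sqrt{a^*}$ satisfies $\|q\|_2=\|\nabla q\|_2=1$ and $a^*\|q\|_4^4=2$ \cite{Weinstein}.

Set $\gamma:=\lambda_0^4/a^*$. Then $\gamma=\int_{\R^2}(p\cdot y)^2q^2\dd y$ for every unit vector $p$, and for $a<a^*$,
\begin{equation}\label{eq:gamma}
1-\frac a{a^*}=\gamma\da^4,\qquad\frac{2\lambda_0^2}{a^*}(a^*-a)^{1/2}=2\gamma\da^2.
\end{equation}
By \eqref{eq:GN}, every $v\in H_0^1(\Om)$ with $\|v\|_2=1$ satisfies
\begin{equation}\label{eq:lower}
E_a^\Om(v)\ge\Bigl(1-\frac a{a^*}\Bigr)\|\nabla v\|_2^2+\int_\Om Vv^2\dd x.
\end{equation}

\begin{lemma}\label{lem:exist}
There is a nonnegative minimizer for $0\le a<a^*$, and there is no minimizer for $a\ge a^*$. Moreover, $0\le e_\Om(a)\le(2\gamma+o(1))\da^2$ as $a\nearrow a^*$.
\end{lemma}

\begin{proof}
For $a<a^*$, \eqref{eq:lower} shows that $e_\Om(a)\ge0$ and that minimizing sequences are bounded in $H_0^1(\Om)$. Compactness of the embedding into $L^2\cap L^4$ gives a minimizer $u$, and $|u|$ is also a minimizer.

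Fix $p\in\Gm\cap\Om$ and $\zeta\in C_c^\infty(\Om)$ equal to $1$ near $p$. Let $v_t$ be the $L^2$-normalization of $\zeta(x)q((x-p)/t)$. The function $t^{-2}V(p+ty)$ is bounded by $|y|^2$ and tends to $(p\cdot y)^2$ as $t\searrow0$. Since the errors due to $\zeta$ are $O(e^{-c/t})$,
\[
E_a^\Om(v_t)=\Bigl(1-\frac a{a^*}\Bigr)t^{-2}+\gamma t^2+o(t^2),
\]
uniformly for bounded $a$. The choice $t=\da$ gives the upper bound. Letting $t\searrow0$ gives $e_\Om(a)=-\infty$ for $a>a^*$, and $e_\Om(a^*)\le0$. The latter infimum is not attained, because $E_{a^*}^\Om(v)>0$ for every admissible $v$ by \eqref{eq:lower}.
\end{proof}

Until the end of Section \ref{sec:form}, $a$ runs through a sequence increasing to $a^*$. We pass to subsequences and discard finitely many terms without changing notation. The minimizer $u_a$ solves
\begin{equation}\label{eq:EL}
-\Delta u_a+Vu_a=\mu_au_a+au_a^3\ \text{ in }\Om,\qquad
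\mu_a=e_\Om(a)-\frac a2\|u_a\|_4^4.
\end{equation}
By elliptic regularity, $u_a\in H^2(\Om)\cap C^1(\overline\Om)\cap C^2(\Om)$, and $u_a=0$ on $\pa\Om$.

We have $\|\nabla u_a\|_2\to\infty$. Otherwise a subsequence would converge in $L^2$ to a function $u$ of unit mass, and \eqref{eq:lower} would give $\int_\Om Vu^2\dd x=0$, which is impossible. Since
\[
0\le\|\nabla u_a\|_2^2-\frac a2\|u_a\|_4^4\le e_\Om(a)\to0,
\]
it follows that $-\mu_a=\|\nabla u_a\|_2^2+o(1)\to\infty$. Define
\[
\ea:=(-\mu_a)^{-1/2},\qquad w_a(y):=\ea u_a(x_a+\ea y),\qquad\Om_a:=\ea^{-1}(\Om-x_a).
\]
Then $\ea\to0$, $\|w_a\|_2=1$, $\|\nabla w_a\|_2\to1$, and
\begin{equation}\label{eq:w}
-\Delta w_a+\bigl(1+\ea^2V(x_a+\ea y)\bigr)w_a=aw_a^3\ \text{ in }\Om_a.
\end{equation}

\begin{lemma}\label{lem:blowup}
Along a subsequence, $w_a\to q$ in $H^1(\R^2)$ and in $C^2_{\rm loc}(\R^2)$,
\begin{equation}\label{eq:uniform}
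w_a\le q+o(1)\ \text{ uniformly in }\R^2,
\end{equation}
and $x_a$ is the only maximum point of $u_a$.
\end{lemma}

\begin{proof}
The outer normal derivative of $w_a$ on $\pa\Om_a$ is nonpositive, so Green's formula and \eqref{eq:w} give
\begin{equation}\label{eq:sub}
-\Delta w_a+w_a\le aw_a^3\ \text{ weakly in }\R^2.
\end{equation}
By the weak maximum principle,
\begin{equation}\label{eq:G}
w_a\le G*(aw_a^3),
\end{equation}
where $G\in L^2(\R^2)$ is the kernel of $(1-\Delta)^{-1}$. Along a subsequence, $w_a\to w\ge0$ weakly in $H^1$ and almost everywhere, and $w_a^3\rightharpoonup w^3$ in $L^2$. At the maximum point $0$, equation \eqref{eq:w} gives $aw_a(0)^2\ge1$. Evaluating \eqref{eq:G} at $0$ and passing to the limit, we see that $w\ne0$.

Thus $K:=\|\nabla w\|_2^2$ and $M:=\|w\|_2^2$ lie in $(0,1]$. Testing \eqref{eq:sub} with $w$, passing to the limit and using \eqref{eq:GN}, we obtain
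\[
K+M\le a^*\|w\|_4^4\le2KM\le K+M.
\]
Hence $K=M=1$, so $w_a\to w$ strongly in $H^1$, and $w$ gives equality in \eqref{eq:GN}. The Euler-Lagrange equation for this equality is $-\Delta w+w=a^*w^3$. Therefore $w=q(\cdot-y_0)$ for some $y_0$. Now $aw_a^3\to a^*w^3$ strongly in $L^2$, so the right side of \eqref{eq:G} tends to $w$ uniformly. This shows that $w_a\le w+o(1)$ uniformly.

Next, $\dist(0,\pa\Om_a)\to\infty$. Otherwise, by the uniform exterior disc condition, infinitely many $w_a$ would vanish on unit discs lying in a fixed bounded set, whereas $w_a\to w>0$ in $L^2$. Since the $w_a$ are uniformly bounded and $V$ is locally Lipschitz, interior estimates for \eqref{eq:w} give $w_a\to w$ in $C^2_{\rm loc}$. In particular $w$ is maximal at $0$, so $y_0=0$ and $w=q$.

Finally, $a^*q(0)^2\ge a^*\|q\|_4^4=2$, so the matrix
\[
D^2q(0)=\tfrac12\Delta q(0)I=\tfrac12q(0)\bigl(1-a^*q(0)^2\bigr)I
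\]
is negative definite. Hence $w_a$ is strictly concave on a fixed disc about $0$ for $a$ near $a^*$. By \eqref{eq:uniform} and $w_a(0)\to q(0)$, all maximum points of $w_a$ eventually lie in that disc. There is therefore only one.
\end{proof}

\begin{lemma}\label{lem:scale}
Along a further subsequence,
\[
x_a\to x_0\in\Gm\cap\overline\Om,\qquad\frac{\ea}{\da}\to1,\qquad
\frac{|x_a|-1}{\ea}\to0,\qquad\frac{e_\Om(a)}{\da^2}\to2\gamma.
\]
\end{lemma}

\begin{proof}
We may assume that $x_a\to x_0\in\overline\Om$ and $(|x_a|-1)/\ea\to r_0\in[-\infty,\infty]$. Put
\[
P_a:=\int_\Om Vu_a^2\dd x=\int_{\R^2}V(x_a+\ea y)w_a^2\dd y.
\]
Since $P_a\le e_\Om(a)\to0$, Fatou's lemma gives $V(x_0)=0$, that is, $x_0\in\Gm$. Consequently $(|x_a+\ea y|-1)/\ea\to r_0+x_0\cdot y$ for each $y$, and Fatou's lemma also gives
\[
\liminf\ea^{-2}P_a\ge\int_{\R^2}(r_0+x_0\cdot y)^2q^2\dd y=r_0^2+\gamma.
\]
With $t_a:=\ea^2/\da^2$, Lemma \ref{lem:exist}, \eqref{eq:gamma} and \eqref{eq:lower} yield
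\[
\frac{\gamma+o(1)}{t_a}+t_a\ea^{-2}P_a\le\frac{e_\Om(a)}{\da^2}\le2\gamma+o(1).
\]
Thus $t_a$ stays in a compact subset of $(0,\infty)$, and each of its limit points $t$ satisfies $\gamma(t^{-1}+t)+tr_0^2\le2\gamma$. This forces $t=1$ and $r_0=0$. The last display then gives the limit of the energy.
\end{proof}

The next lemma and Proposition \ref{prop:distance} both use the formula
\begin{equation}\label{eq:exp}
\Delta e^{-\kappa|x|}=\Bigl(\kappa^2-\frac\kappa{|x|}\Bigr)e^{-\kappa|x|},\qquad x\in\R^2\setminus\{0\}.
\end{equation}

\begin{lemma}\label{lem:decay}
For each $\theta\in(0,1)$ there is $C$ such that, for $a$ near $a^*$,
\[
u_a(x)\le C\ea^{-1}e^{-\theta|x-x_a|/\ea},\qquad x\in\R^2.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:uniform}, there is $R>0$ such that $aw_a^2\le1-\theta^2$ for $|y|\ge R$ and $a$ near $a^*$. By \eqref{eq:w} and \eqref{eq:exp},
\[
(-\Delta+\theta^2)w_a\le0\le(-\Delta+\theta^2)e^{-\theta|y|}\ \text{ in }\Om_a\setminus\overline{B_R(0)}.
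\]
Since $w_a$ is uniformly bounded and vanishes on $\pa\Om_a$, we have $w_a\le Ce^{-\theta|y|}$ on $\overline{B_R(0)}\cup\pa\Om_a$. The maximum principle extends this bound to $\Om_a$, and rescaling gives the claim.
\end{proof}

\section{Nonnegativity of the mean-field operator and a distance estimate}\label{sec:form}

We keep the subsequence of Lemma \ref{lem:scale}. Recalling that $-\mu_a=\ea^{-2}$, consider the operator $L_a=-\Delta+V+\ea^{-2}-au_a^2$ and its symmetric bilinear form
\[
\Ba(f,g):=\int_{\R^2}\bigl[\nabla f\cdot\nabla g+(V+\ea^{-2}-au_a^2)fg\bigr]\dd x,
\]
defined for compactly supported $f,g\in H^1(\R^2)$. The point of the following lemma is that it applies to a disc not yet known to lie in $\Om$.

\begin{lemma}\label{lem:positive}
We have $\Ba(v,v)\ge0$ for all $v\in H_0^1(B_{D_\Om}(x_0))$.
\end{lemma}

\begin{proof}
We may assume that $\|v\|_2=1$. Since $x_0\in\Gm$, some rotation about the origin takes $x_0$ to a point of $\mathcal M_\Om$, and hence takes $B_{D_\Om}(x_0)$ into $\Om$. Rotations preserve the mass and the energy \eqref{eq:GP}, so $E_a^\infty(v)\ge e_\Om(a)$. Inserting the value of $\mu_a$ from \eqref{eq:EL} and completing the square, we get
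\begin{equation}\label{eq:identity}
\Ba(v,v)=E_a^\infty(v)-e_\Om(a)+\frac a2\int_{\R^2}(v^2-u_a^2)^2\dd x\ge0.
\end{equation}
\end{proof}

\begin{proposition}\label{prop:distance}
Every $z\in\R^2\setminus\overline\Om$ satisfies $|z-x_0|\ge D_\Om$.
\end{proposition}

\begin{proof}
Fix $\theta\in(0,1)$ and choose $\chi\in C_c^\infty(B_{D_\Om}(x_0))$ equal to $1$ on a neighborhood of $\overline{B_{\theta D_\Om}(x_0)}$. Below, $a$ is near $a^*$ and constants may depend on $z$, $\theta$ and $\chi$. Since $x_a\to x_0$, we have $\chi=1$ on $B_{\theta D_\Om}(x_a)$. By Lemma \ref{lem:decay},
\begin{equation}\label{eq:tail}
u_a\le CT_a\ \text{ on }\operatorname{supp}\nabla\chi,\qquad\text{where }\ T_a:=\ea^{-1}e^{-\theta^2D_\Om/\ea}.
\end{equation}
Define
\[
\psi_a(x):=e^{-|x-z|/(\theta\ea)}.
\]
This function is Lipschitz on $\R^2$ and smooth near $\overline\Om$, with $0<\psi_a\le1$ and $|\nabla\psi_a|\le C\ea^{-1}$. Since $\dist(z,\Om)>0$ and $-au_a^2\le0$, formula \eqref{eq:exp} gives
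\begin{equation}\label{eq:psi}
L_a\psi_a\le\Bigl(\frac{1-\theta^{-2}}{\ea^2}+\frac C{\ea}\Bigr)\psi_a\le-\psi_a\ \text{ in }\Om.
\end{equation}

Both $\chi u_a$ and $\chi\psi_a$ belong to $H_0^1(B_{D_\Om}(x_0))$. Testing \eqref{eq:EL} with $\chi^2u_a$ and using \eqref{eq:tail}, we find
\begin{equation}\label{eq:uu}
\Ba(\chi u_a,\chi u_a)=\int_\Om|\nabla\chi|^2u_a^2\dd x\le CT_a^2.
\end{equation}
The bounds on $\psi_a$ and $\nabla\psi_a$ give $\Ba(\chi\psi_a,\chi\psi_a)\le C\ea^{-2}$. By Lemma \ref{lem:positive}, the Cauchy-Schwarz inequality holds for $\Ba$ on $H_0^1(B_{D_\Om}(x_0))$. Hence
\begin{equation}\label{eq:CS}
|\Ba(\chi u_a,\chi\psi_a)|\le C\ea^{-1}T_a.
\end{equation}

On the other hand, $\chi u_a$ also belongs to $H_0^1(\Om)$, so we may integrate by parts in $\Om$ with no boundary term. By \eqref{eq:psi} and \eqref{eq:tail},
\begin{equation}\label{eq:cross}
\begin{aligned}
-\Ba(\chi u_a,\chi\psi_a)
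&=-\int_\Om\chi^2u_aL_a\psi_a\dd x+\int_\Om\chi u_a\bigl(2\nabla\chi\cdot\nabla\psi_a+\psi_a\Delta\chi\bigr)\dd x\\
&\ge\int_{\R^2}\chi^2u_a\psi_a\dd x-C\ea^{-1}T_a.
\end{aligned}
\end{equation}
On $B_{\ea}(x_a)$ we have $\chi=1$ and $\psi_a\ge e^{-1/\theta}\psi_a(x_a)$. Moreover, by Lemma \ref{lem:blowup},
\[
\int_{B_{\ea}(x_a)}u_a\dd x=\ea\int_{B_1(0)}w_a\dd y\ge c\ea.
\]
Therefore \eqref{eq:CS} and \eqref{eq:cross} imply
\[
c\,\ea e^{-|x_a-z|/(\theta\ea)}\le\int_{\R^2}\chi^2u_a\psi_a\dd x\le C\ea^{-2}e^{-\theta^2D_\Om/\ea}.
\]
Taking logarithms, multiplying by $\theta\ea$ and letting $a\nearrow a^*$, we obtain $|x_0-z|\ge\theta^3D_\Om$. It remains to let $\theta\nearrow1$.
\end{proof}

\section{Proof of the main results}\label{sec:proof}

\begin{proof}[Proof of Theorem {\rm\ref{thm:profile}}]
Part $(i)$ is contained in Lemma \ref{lem:exist}. For part $(ii)$, take the subsequence of Lemmas \ref{lem:blowup} and \ref{lem:scale}. Then $s_a:=\da/\ea\to1$, and the strong continuity of dilations gives
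\[
\da u_a(x_a+\da\,\cdot)=s_aw_a(s_a\,\cdot)\to q\ \text{ in }H^1(\R^2).
\]
The remaining assertions follow from the same two lemmas and \eqref{eq:gamma}.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{thm:main}}]
Given $a_k\nearrow a^*$, pass to the subsequence of Lemma \ref{lem:scale}, so that $x_{a_k}\to x_0\in\Gm\cap\overline\Om$. Since $\Om$ is of class $C^2$, each point of $\pa\Om$ is a limit of points outside $\overline\Om$. Proposition \ref{prop:distance} therefore gives $d_\Om(x_0)\ge D_\Om$, and so $x_0\in\mathcal M_\Om$. Hence $d_\Om(x_{a_k})\to D_\Om$ and $\dist(x_{a_k},\mathcal M_\Om)\to0$ along this subsequence. As the original sequence was arbitrary, both limits hold as $a\nearrow a^*$.
\end{proof}

\end{document}
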